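\documentclass[aps,preprint,nobibnotes,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{A Note on Symmetry and the Allowed Coordinates for a Small Body in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gralla and Wald describe a small body by a one-parameter family of metrics that is smooth in $r$ and $\lambda/r$. They conjectured that, special cases aside, every coordinate transformation preserving this property is smooth in the same sense. Here we find all such transformations for a body of nonzero mass, with no hypothesis on the Jacobian. Modulo the conjectured ones, they correspond one-to-one to the formal Killing fields of the family. The conjecture therefore holds whenever the background has no infinitesimal symmetry preserving the worldline, as for generic orbits in Kerr spacetime. In the presence of symmetry even the Jacobian can fail to be smooth.
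\end{abstract}

\maketitle

In \cite{gw}, Gralla and Wald based the theory of particle motion on a family of metrics $g_{ab}(\lambda)$ containing a body whose size and mass scale with $\lambda$. Given coordinates $(t,x^i)$, put $r=|\vec x|$, $n^i=x^i/r$, $\alpha=r$ and $\beta=\lambda/r$. Unless other variables are named, ``smooth'' will mean smooth in $(\alpha,\beta,n^i,t)$ up to and including $\alpha=0$ and $\beta=0$. We call the set $\alpha=\beta=0$ the \emph{corner}. The family must meet two requirements. Its components $g_{\mu\nu}$ must be smooth near the corner,\footnote{All objects are germs along the part of the corner that lies over a fixed compact segment of the worldline. Thus we work on $\alpha\le a<1/e$, $\beta\le b$, and we freely shrink $a$, $b$ and an open time interval containing the segment. The letter $C$ denotes constants that may change from line to line.} and the background $g^{(0)}_{ab}=g_{ab}(0)$ must be a Lorentz metric, smooth in $(t,x^i)$, for which the curve $\gamma$ given by $r=0$ is timelike. Then $r^2R_{\mu\nu\rho\sigma}$ is smooth, and
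\begin{equation}\label{curv}
r^2R_{\mu\nu\rho\sigma}=\beta\, r^3\cE_{\mu\nu\rho\sigma}(t,\vec x)+O(\alpha)+O(\beta^2),
\end{equation}
where $\cE$ is homogeneous of degree $-3$ in $\vec x$. We call the family \emph{massive} if there is no time at which $\cE$ vanishes identically. The solutions considered in \cite{gw} are massive whenever their mass $M$ is nonzero, since in Fermi coordinates $\cE_{0i0j}=-M\partial_i\partial_j(1/r)$. We make no other use of Einstein's equation.

A transformation $\Phi:x\mapsto x'(\lambda,x)$, smooth for $\alpha>0$, is \emph{allowed} if there is a family $g'$, meeting the same two requirements in the primed variables, such that
\begin{equation}\label{iso}
g_{\mu\nu}(x)=g'_{\rho\sigma}(x')J^\rho{}_\mu J^\sigma{}_\nu,\qquad J^\rho{}_\mu=\frac{\partial x'^\rho}{\partial x^\mu},
\end{equation}
wherever $x'$ lies in the domain of $g'$. As in \cite{note}, we factor out the diffeomorphism that $\Phi$ defines at $\lambda=0$ and write
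\begin{equation}\label{w}
x'^\mu=x^\mu+\lambda w^\mu ,
\end{equation}
where $w^\mu$ is known to be smooth only for $\alpha>0$. It was shown in \cite{note} that every smooth $w^\mu$ gives an allowed transformation, and that if $J$ is assumed smooth then $w^\mu$ is smooth apart from a term $H^\mu(\lambda)\log r$. It was conjectured there that an allowed transformation always has a smooth inverse Jacobian, and that $w^\mu$ must be smooth for any nontrivial family (see also \cite{gralla}). We settle both questions by determining all the allowed transformations of a massive family.

To state the result, let $\ell=\log\alpha$. Let $\cA$ be the set of functions, smooth for $\alpha>0$, each of whose repeated derivatives with respect to $\alpha\partial_\alpha$, $\partial_\beta$, $\partial_t$ and the rotation generators is bounded by some power of $|\ell|$. We call $f$ \emph{log-smooth} if
\begin{equation}\label{series}
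f\sim\sum_{q\ge0}\alpha^q f_q(\ell;\beta,n^i,t),
\end{equation}
where each $f_q$ is a polynomial in $\ell$ with smooth coefficients, and the sum over $q<N$ differs from $f$ by an element of $\alpha^N\cA$. By Borel's lemma, every such series belongs to some function. Let $D$ differentiate a series with respect to the explicit $\ell$. Then $D$ obeys the Leibniz rule and commutes with $\partial_\mu$, and a log-smooth $f$ is smooth if and only if $Df=0$. A \emph{formal Killing field} is a vector field $k^\mu$ whose components are series of the form \eqref{series} and which satisfies $\Lie_kg=0$ term by term. A \emph{Killing jet} is the Taylor series on $\gamma$ of a vector field $\zeta^\mu$, smooth in $(t,x^i)$, for which $\Lie_\zeta g^{(0)}$ vanishes to all orders on $\gamma$. It is \emph{tangent} if $\zeta^i=0$ on $\gamma$. We shall prove the following for every massive family.

(A) \emph{For each allowed transformation, $w^\mu$ is log-smooth and}
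\begin{equation}\label{k}
k^\mu=(J^{-1})^\mu{}_\nu\,Dw^\nu
\end{equation}
\emph{is a formal Killing field. Every formal Killing field arises in this way. Two allowed transformations have the same $k^\mu$ if and only if they differ by a transformation \eqref{w} with smooth $w^\mu$.}

(B) \emph{There are $d$ formal Killing fields $k_1,\dots,k_d$ such that every formal Killing field is uniquely $\sum_I c_I(\lambda)k_I$, with formal power series $c_I$. The number $d$ is at most the dimension of the space of tangent Killing jets, which is at most four.}

Thus the form proposed in \cite{note} is necessary precisely when $d=0$, and in particular whenever the background has no nonzero tangent Killing jet. For a family that is not massive, we shall show that (A) still holds for the \emph{centered} transformations, meaning those with $n'^i-n^i\to0$ at the corner, and for the formal Killing fields whose value at $\beta=0$ is tangent. A non-centered transformation requires a Killing jet that is not tangent. We do not classify these remaining transformations of non-massive families.

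Logarithmic translations are familiar from spatial infinity \cite{bergmann,ashtekar,chrusciel}, and a logarithm in the time component of a gauge vector has been used in self-force theory \cite{pmb}. The closest precedent for (A) known to us is a remark of Perng \cite{perng}: two smooth completions at spatial infinity can differ by a logarithmic translation only if some vector field satisfies Killing's equation to all orders there. Our proof uses the transformation law of the connection to control an isometry, as in \cite{ch}, together with Killing transport \cite{geroch} and the standard method of detecting an expansion by applying polynomials in $\alpha\partial_\alpha$ \cite{melrose}. Log-smooth functions were brought to the small-body problem by Hintz \cite{hintz}, whose metrics themselves contain logarithms. Here we keep the smoothness requirement of \cite{gw} on the metric.

We begin by turning \eqref{iso} into an ordinary differential equation. Let
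\begin{equation}
V=x^i\partial_i=\alpha\partial_\alpha-\beta\partial_\beta,\qquad B^\rho{}_\mu=r\partial_\mu w^\rho,
\end{equation}
so that $V\lambda=0$, $J=1+\beta B$ and $Vw^\rho=B^\rho{}_in^i$. Since $g-g^{(0)}$ is $\beta$ times a smooth function, the Christoffel symbols have the form $\Gamma=\Gamma^{(0)}(x)+\lambda r^{-2}\Delta$ with $\Delta$ smooth. The same is true for $g'$, with the same $\Gamma^{(0)}$. Their transformation law gives $VJ=\beta G$, where
\begin{equation}
G^\rho{}_\mu=\frac{x^i}{\beta}\left[J^\rho{}_\sigma\Gamma^\sigma_{i\mu}(x)-\Gamma'^\rho_{\sigma\tau}(x')J^\sigma{}_iJ^\tau{}_\mu\right].
\end{equation}
We take as unknown $y=(z^i,v,B)$, with $z^i=w^i-B^i{}_jn^j$ and $v=\alpha w^0$, and find
\begin{equation}
Vz^i=-G^i{}_jn^j,\qquad Vv=v+\alpha B^0{}_in^i,\qquad VB=B+G.
\end{equation}
With $\omega=|\vec n+\beta\vec w|$, the primed variables are
\begin{equation}\label{primed}
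\alpha'=\omega\alpha,\qquad\beta'=\beta/\omega,\qquad\vec n'=(\vec n+\beta\vec w)/\omega,\qquad t'=t+\beta v .
\end{equation}
As long as $|\beta y|$ is small, these and $J$ are smooth functions of $(\alpha,\beta,n^i,t,\beta y)$, and hence so is the contribution of $\Delta$ and $\Delta'$ to $G$. The contribution of $\Gamma^{(0)}$ is $\alpha/\beta$ times a smooth function of the same variables that vanishes at $\beta y=0$. Therefore
\begin{equation}\label{ode}
Vy=Ay+F,\qquad F=\tilde F(\alpha,\beta,n^i,t,\beta y)+\alpha L(\alpha,\beta,n^i,t,\beta y)\,y,
\end{equation}
where $\tilde F$ and $L$ are smooth in their arguments, and $A$ is the constant matrix equal to $0$ on $z^i$ and to $1$ on $v$ and $B$.

We shall need two estimates for linear equations of this type. Let $\phi$ be smooth for $\alpha>0$ and satisfy
\begin{equation}\label{lin}
V\phi=(A+P)\phi+h,\qquad |P|\le C(\alpha+\beta),
\end{equation}
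where for the moment $A$ may be any constant, symmetric, nonnegative matrix. Every point is joined to $\alpha=a$ by an integral curve of $V$. Following it inward with parameter $s=\log(a/\alpha)$, we have $d|\phi|/ds\le|P||\phi|+|h|$ and $\int(\alpha+\beta)\,ds\le a+b$. By Gronwall's inequality, $\phi$ is bounded by a power of $|\ell|$ if $h$ is. The derivatives defining $\cA$ commute with $V$, except that $[V,\partial_\beta]=\partial_\beta$. So a derivative of $\phi$ containing $p$ factors of $\partial_\beta$ obeys \eqref{lin} with $A+p$ in place of $A$, and with a source involving only lower derivatives of $\phi$. By induction,
\begin{equation}\label{E1}
P,h\in\cA\quad\Longrightarrow\quad\phi\in\cA .
\end{equation}
The same argument applies to an equation posed on $\beta=0$ alone. Next, write $\phi^{(p)}(\alpha,n^i,t)$ for the coefficient of $\beta^p$ in the Taylor series of $\phi$. We claim that, if $P\in\cA$,
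\begin{equation}\label{E2}
h\in\alpha^N\cA\ \text{ and }\ \phi^{(p)}\in\alpha^N\cA\ \text{ for all }p<N\quad\Longrightarrow\quad\phi\in\alpha^N\cA .
\end{equation}
Indeed, $\psi=\phi-\sum_{p<N}\beta^p\phi^{(p)}$ satisfies \eqref{lin} with a source in $\alpha^N\cA$. This source equals $(V-A-P)\psi$, so it is $O(\beta^N)$, and by Taylor's formula it lies in $\alpha^N\beta^N\cA=\lambda^N\cA$. Since $V\lambda=0$, we may apply \eqref{E1} to $\psi/\lambda^N$, which proves \eqref{E2}.

We first analyze \eqref{ode} at $\beta=0$. The equation is valid near that surface for $\alpha>0$, and its Taylor coefficients are
\begin{equation}
\alpha\partial_\alpha y^{(p)}=\left[A+p+\alpha L(\alpha,0,n^i,t,0)\right]y^{(p)}+h^{(p)},
\end{equation}
where $h^{(p)}$ is a polynomial in $y^{(0)},\dots,y^{(p-1)}$ with smooth coefficients. Suppose that these are log-smooth. Then $y^{(p)}\in\cA$ by \eqref{E1}. For a nonnegative integer $c$, direct integration of $(\alpha\partial_\alpha-c)f=h$ shows that if $h$ has an expansion \eqref{series} up to a remainder in $\alpha^N\cA$, then so does $f$. Because $L$ is multiplied by $\alpha$, each such integration improves the known expansion of $y^{(p)}$ by one order. Hence every $y^{(p)}$ is log-smooth. The equation $Vw^0=B^0{}_in^i$ then gives the same conclusion for the coefficients of $w^0$.

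Thus $w^\mu$ defines a \emph{double series}: a formal series in $\alpha$ and $\beta$ whose coefficients are polynomial in $\ell$ and smooth in $(n^i,t)$. Equation \eqref{k} defines $k^\mu$ as a double series. We can pull back such series by substituting \eqref{primed} and $\ell'=\ell+\log\omega$, and Taylor expanding. Since $Dx'^\rho=\lambda k^\mu\partial_\mu x'^\rho$, the chain rule gives
\begin{equation}\label{chain}
D\,\Phi^*T'=\Phi^*DT'+\lambda\,\Lie_k\Phi^*T'
\end{equation}
for any scalar $T'$. The formula extends to tensors because $D$ commutes with $\partial_\mu$. Now take $T'=g'$. Both $g'$ and $\Phi^*g'=g$ are smooth, so $D$ annihilates them, and we obtain
\begin{equation}\label{killing}
\Lie_kg=0 .
\end{equation}

We next determine the structure of the solutions of \eqref{killing}, allowing $k^\mu$ to be either a double series or a series \eqref{series}. In a series, $O(\alpha)$ will stand for terms containing a factor of $\alpha$, whatever their dependence on $\ell$. We claim the following.
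\begin{enumerate}
\item[(i)] If $k\ne0$, then $k=\lambda^m\tilde k$ for some $m\ge0$, where $\tilde k$ is a solution of the same kind that does not vanish identically at $\beta=0$.
\item[(ii)] The series $\zeta=k|_{\beta=0}$ is a Killing jet. We denote its value on $\gamma$ by $H^\mu(t)$.
\item[(iii)] If the family is massive, then $H^i=0$.
\item[(iv)] If $H^i=0$, then $k^\mu=\delta^\mu_0H^0(t)+O(\alpha)$.
\end{enumerate}
Killing's equation implies $\Lie_k\Gamma=0$, that is,
\begin{equation}\label{transport}
\partial_\mu\partial_\nu k^\rho=-k^\sigma\partial_\sigma\Gamma^\rho_{\mu\nu}+\Gamma^\sigma_{\mu\nu}\partial_\sigma k^\rho-\Gamma^\rho_{\sigma\nu}\partial_\mu k^\sigma-\Gamma^\rho_{\mu\sigma}\partial_\nu k^\sigma .
\end{equation}
Put $Q^\rho{}_\mu=r\partial_\mu k^\rho$ and $Z=(k,Q)$. Both $r\Gamma$ and $r^2\partial\Gamma$ are smooth and vanish at the corner. Hence $VZ=(A_1+P_1)Z$, where $P_1$ is smooth and vanishes at the corner, and $A_1(k,Q)=(Q^\rho{}_in^i,Q)$ has eigenvalues $0$ and $1$. If $\alpha^qZ_q$ is the first nonzero term of $Z$, then
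\begin{equation}\label{indicial}
(q+\partial_\ell-\beta\partial_\beta)Z_q=(A_1+P_1|_{\alpha=0})Z_q .
\end{equation}
A nonzero solution of \eqref{indicial} vanishes only to a finite order $p$ at $\beta=0$. For a double series this is automatic. For a series \eqref{series} it holds because the coefficient $f$ of the highest power of $\ell$ obeys $|\beta\partial_\beta f|\le C|f|$. In the coefficient of $\beta^p$, the term of highest degree in $\ell$ is an eigenvector of $A_1$ with eigenvalue $q-p$. We conclude that $p\le q$. If $\beta^m$ is the lowest power of $\beta$ anywhere in $k$, and hence in $Z$, then $m\le p\le q$. So $k$ is divisible by $\alpha^m\beta^m=\lambda^m$, which proves (i).

For (ii), note that $\zeta$ satisfies Killing's equation for $g^{(0)}$. By \eqref{transport}, the pair $W=(\zeta,\partial\zeta)$ therefore obeys a system $\partial_\mu W=U_\mu W$ whose coefficients are smooth in $(t,x^i)$. The term of lowest order in $r$ in $W$ must be annihilated by every $\partial_i$, so it is a function of $t$ alone. Integrating $x^i\partial_iW_*=x^iU_iW_*$ along rays, with this function as the value on $\gamma$, gives a solution $W_*$ that is smooth in $(t,x^i)$. If the series $W-W_*$ had a first nonzero term $r^qf$, we would have $q\ge1$ and $(q+\partial_\ell)f=0$, which is impossible for a polynomial in $\ell$. Hence $W$ is the Taylor series of $W_*$, proving (ii). The same system shows that a Killing jet is fixed by $(\zeta,\partial\zeta)$ at a single point of $\gamma$.

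For (iii), we take the coefficient of $\alpha^0\beta^1$ in $r^3\Lie_kR_{\mu\nu\rho\sigma}=0$. The terms containing derivatives of $k$ are products of $r^2R$ and $r\partial k$. Both factors vanish at the corner, so these terms do not contribute. Since also $r^3\partial_tR=O(\alpha)$, equation \eqref{curv} leaves
\begin{equation}
H^i(t)\,\partial_i\cE_{\mu\nu\rho\sigma}(t,\vec x)=0 .
\end{equation}
If $\vec H(t)\ne0$, then $\cE$ is constant on lines parallel to $\vec H$. As it decays at large $r$, it vanishes at that time, so the family is not massive. For (iv), observe that $(\delta^\mu_0H^0,0)$ solves \eqref{indicial} with $q=0$, because $r^2\partial_t\Gamma=O(\alpha)$. Its difference from $Z_0$ is a solution that vanishes at $\beta=0$. The inequality $p\le q$ forces this difference to be zero.

Statement (B) now follows. Choose formal Killing fields $k_I$ whose values at $\beta=0$ form a basis for the values of all formal Killing fields. By (ii) and (iii), these values are tangent Killing jets. Given $k$, we subtract a constant combination of the $k_I$, divide by $\lambda$ using (i), and repeat. This produces the $c_I(\lambda)$, which are unique by linear independence. A tangent Killing jet equals $c\,u^a$ on $\gamma$, where $u^a$ is the unit tangent. Antisymmetry of $\nabla_a\zeta_b$ makes $c$ constant, and then $c$ determines $u^a\nabla_a\zeta_b$. The remaining data at a point are the three spatial components of $\nabla_a\zeta_b$, so $d\le4$.

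We return to the transformation and pass from $\beta=0$ to a neighborhood of the corner. Since $J=1$ at $\beta=0$, equation \eqref{k} and (ii) give
\begin{equation}\label{w0}
w^\mu|_{\beta=0}=\zeta^\mu\log r+(\text{a smooth function of }\alpha,n^i,t).
\end{equation}
Let $\bar y$ be the $\alpha^0$ term of $y^{(0)}$. By \eqref{w0}, it depends on $\ell$ only through a term $H^i\ell$ in its $z^i$ component. It satisfies $V\bar y=A\bar y+F_0$, where $F_0=\tilde F(0,0,n^i,t,0)$. Put $\eta=\sup|\vec H|$ and consider the region
\begin{equation}\label{region}
\alpha\le a,\qquad\beta(1+\eta|\ell|)\le b .
\end{equation}
The integral curve of $V$ through any point of this region stays in it out to $\alpha=a$. As long as $|y-\bar y|\le1$ there, we have $|\beta y|\le Cb$, so \eqref{ode} applies, and
\begin{equation}
V(y-\bar y)=A(y-\bar y)+F-F_0,\qquad|F-F_0|\le C(\alpha+\beta)(1+\eta|\ell|),
\end{equation}
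with $C$ independent of $a$ and $b$. Moving inward along a curve, $|y-\bar y|$ can therefore grow by at most $C(a|\log a|+b)$. We choose first $a$ and then $b$ so small that this is less than $1/2$, and that $|y-\bar y|<1/2$ on $\alpha=a$. The latter is possible because $y^{(0)}-\bar y\to0$ as $\alpha\to0$. By continuity, $|y-\bar y|<1$ throughout \eqref{region}.

If $\eta>0$, let $\alpha\to0$ with $\beta|\ell|$ equal to a small constant $\epsilon$. Then $\beta\vec w\to-\epsilon\vec H$, and \eqref{primed} shows that the transformation is not centered. If $\eta=0$, then \eqref{region} is a full neighborhood of the corner, $y$ is bounded on it, and the transformation is centered. So a transformation is centered exactly when $\zeta$ is tangent. By (iii), this is always so for a massive family. We assume it from now on.

We now show that $y$ is log-smooth. Because $y$ is bounded, all partial derivatives of $F$ are bounded on it, and $|\partial_yF|\le C(\alpha+\beta)$. Differentiating \eqref{ode}, we see that each derivative of $y$ obeys \eqref{lin} with $A+p$ in place of $A$, with $P=\partial_yF$, and with a source that is polynomial in lower derivatives. The induction that gave \eqref{E1} thus gives $y\in\cA$. The function $\alpha\partial_\alpha y$ obeys \eqref{lin} with source $\alpha\partial_\alpha F\in\alpha\cA$. Its value at $\beta=0$ lies in $\alpha\cA$, since $\bar y$ is now independent of $\ell$. By \eqref{E2}, $\alpha\partial_\alpha y\in\alpha\cA$. Integrating in $\alpha$, we get $y-y_0\in\alpha\cA$ for a smooth function $y_0(\beta,n^i,t)$.

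Suppose inductively that, for some $N\ge1$, we have $y=Y+e$ with $Y=\sum_{q<N}\alpha^qy_q$ and $e\in\alpha^N\cA$. We may shrink $a$, without changing $b$, so that $F$ is defined at $Y$. Expanding $F$ about $Y$ gives
\begin{equation}\label{rem}
Ve=(A+P_0)e+\left[AY+F(Y)-VY\right]+h,\qquad h\in\alpha^{N+1}\cA,
\end{equation}
where $P_0$ is $\partial_yF$ evaluated at $\alpha=0$ and $y=y_0$. This matrix is independent of $\alpha$ and is $O(\beta)$. The bracket in \eqref{rem} is log-smooth, and it lies in $\alpha^N\cA$ because all the other terms do. The coefficients $e^{(p)}$ are also log-smooth, by the analysis at $\beta=0$, and they lie in $\alpha^N\cA$. For large enough $K$, the operator $(\alpha\partial_\alpha-N)^K$ therefore maps the bracket and $e^{(0)},\dots,e^{(N)}$ into $\alpha^{N+1}\cA$. This operator commutes with $V$, $A$ and $P_0$, so \eqref{E2} yields
\begin{equation}
(\alpha\partial_\alpha-N)^Ke\in\alpha^{N+1}\cA .
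\end{equation}
Integrating $K$ times at fixed $\beta$, we find $e-\alpha^Ny_N\in\alpha^{N+1}\cA$, where $y_N$ is a polynomial in $\ell$ with smooth coefficients. This completes the induction.

It follows that $w^i$ is log-smooth. So is $w^0$, since $\alpha w^0=v$ is log-smooth and $w^0\in\cA$ by \eqref{E1}. As $y_0$ is free of $\ell$, the substitution \eqref{primed} takes log-smooth functions to log-smooth functions. Hence \eqref{chain} and \eqref{killing} hold for series of the form \eqref{series}, and $k^\mu$ is a formal Killing field. Using (iv) and $J^\mu{}_0=\delta^\mu_0+O(\alpha)$ in $Dw=Jk$, we find more explicitly that
\begin{equation}\label{form}
w^\mu=\delta^\mu_0H^0(t)\log r+S^\mu(\beta,n^i,t)+O(\alpha),
\end{equation}
with $S^\mu$ smooth. If $k=0$, then $Dw=0$ and $w^\mu$ is smooth.

Any transformation with a log-smooth $w^\mu$ of the form \eqref{form} is invertible near the corner. Indeed, at fixed $\lambda$ and in the variables $(\log r,n^i,t)$, it differs from the identity by $O(\beta)$ together with its first derivatives. Its inverse is smooth for $\alpha'>0$ and is centered. For two such transformations the chain rule gives
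\begin{equation}\label{cocycle}
k_{\Psi\circ\Phi}=k_\Phi+\Phi^*k_\Psi .
\end{equation}
If $\Phi_1$ and $\Phi_2$ are allowed and centered, then $\Psi=\Phi_2\circ\Phi_1^{-1}$ is an allowed, centered transformation of the family produced by $\Phi_1$, so the results above apply to it. By \eqref{cocycle}, $k_{\Phi_1}=k_{\Phi_2}$ if and only if $k_\Psi=0$, that is, if and only if the $w^\mu$ of $\Psi$ is smooth.

Conversely, let $k^\mu$ be any formal Killing field with $H^i=0$. We construct a map $\Theta(x)=x+\lambda w$ by solving
\begin{equation}\label{flow}
Dw^\mu=-k^\mu\circ\Theta,\qquad w^\mu|_{\ell=0}=0,
\end{equation}
for the series $w^\mu$. By (iv), the leading term is $w_0^\mu=-\delta^\mu_0H^0\ell$. The substitution \eqref{primed} then changes $\ell$, $\beta$, $n^i$ and $t$ only at $O(\alpha)$. Using (iv) again, the coefficient of $\alpha^q$ on the right side of \eqref{flow} involves only $w_0,\dots,w_{q-1}$. Each $w_q$ is therefore obtained by integrating a polynomial in $\ell$. Choose a log-smooth function with the resulting series. It has the form \eqref{form}, and $k_\Theta=-\Theta^*k$. The family $g'=\Theta^*g$ is log-smooth, and by \eqref{chain}
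\begin{equation}
Dg'=-\lambda\,\Theta^*\Lie_kg=0 .
\end{equation}
Hence $g'$ is smooth. It equals $g^{(0)}$ at $\lambda=0$, so $\Phi=\Theta^{-1}$ is allowed. Applying \eqref{cocycle} to $\Phi\circ\Theta=\mathrm{id}$ gives $k_\Phi=k$. This completes the proof of (A), and of its extension to families that are not massive.

The largest possible freedom occurs for the Schwarzschild family of mass $\lambda M$, and likewise for the Schwarzschild--de Sitter family that motivates \cite{gw}. These have four Killing fields, so $d=4$ by (B). By (A), every allowed transformation is
\begin{equation}\label{schw}
t'=t+\lambda c(\lambda)\log r,\qquad\vec x\,'=\exp\!\big[\lambda\log r\;\vec\Omega(\lambda)\times\big]\,\vec x ,
\end{equation}
for some smooth $c(\lambda)$ and $\vec\Omega(\lambda)$, followed by a transformation with smooth $w^\mu$. The time shift is of the kind anticipated in \cite{note}, but the rotation is not. For example, under $\varphi'=\varphi+\lambda\log r$ the line element acquires the terms
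\begin{equation}
-2\lambda\,dr\,(n'^1dx'^2-n'^2dx'^1)+\lambda^2\sin^2\theta\,dr^2,
\end{equation}
whose Cartesian components are plainly smooth. Yet the Jacobian and its inverse contain $\sin(\lambda\log r)$. The conjecture that the inverse Jacobian must be smooth is therefore false in general. The same twist is allowed for every family invariant under $\partial_\varphi$, whether or not it has a translational symmetry.

The case $d=0$ is nevertheless the typical one, and it can often be recognized from the background alone. Let $\zeta^a$ be a nonzero tangent Killing jet, equal to $c\,u^a$ on $\gamma$. If $c\ne0$, the three eigenvalues of the tidal tensor $R^{(0)}_{acbd}u^cu^d$ are constant along $\gamma$. If $c=0$, then $\nabla_a\zeta_b$ is a nonzero rotation that commutes with this tensor, so two of the eigenvalues coincide at every point. Hence $d=0$ whenever the eigenvalues are distinct at some point and are not all constant. For an analytic background, radial transport from a point shows that every Killing jet comes from a local Killing field. Outside a rotating Kerr black hole, these are the combinations of the stationary and axial fields. Thus the form proposed in \cite{note} is necessary and sufficient for a massive body on any Kerr geodesic that does not lie along the axis, and on which the Boyer--Lindquist radius and polar angle are not both constant.

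Finally, we expand $x'^\mu=x^\mu+\lambda\xi^\mu_{(1)}+\lambda^2\xi^\mu_{(2)}+\dots$ at fixed $r$. For every allowed transformation of a massive family, equations \eqref{w0} and \eqref{form} give
\begin{align}
\xi^\mu_{(1)}&=F^\mu_{(1)}(n^i,t)+\zeta^\mu\log r+O(r),\label{xi1}\\
\xi^\mu_{(2)}&=\frac{F^\mu_{(2)}(n^i,t)}{r}+O(|\log r|^N),\label{xi2}
\end{align}
for some $N$, where $F_{(1)}$ and $F_{(2)}$ are smooth and $\zeta^\mu$ is a tangent Killing jet. When $d=0$ the logarithms are absent, and these are exactly the forms whose necessity was left unproved in \cite{note,gralla}. Even when $d>0$, we have $\zeta^i=O(r)$, so the spatial part of $\xi_{(1)}$ has a finite limit in each direction. Moreover, $J^\mu{}_0=\delta^\mu_0$ at $\alpha=0$, so there $g_{00}(\beta,n^i,t)=g'_{00}(\beta',n'^i,t)$. By \eqref{primed}, the $\beta^2$ term of this relation involves the transformation only through $F^i_{(1)}$. That term defines the mass dipole. The change in the center of mass used in \cite{gw} is therefore determined by $F^i_{(1)}$ for every allowed transformation, with or without symmetry.

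\end{document}
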